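\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hud}{\dot{H}^{\frac12}}
\newcommand{\ls}{\lesssim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short construction of nonradial stationary solutions to SQG]
{A short construction of smooth nonradial\\ stationary solutions to SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
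We give a short proof of a theorem of Castro, Fern\'andez and Garc\'ia: the surface quasi-geostrophic (SQG) equation has an infinite sequence of smooth nonradial steady states of finite kinetic energy, which approach a radial profile with a vortex sheet as first correction. We lift the half-Yamabe equation to the sphere, where a M\"obius involution turns a concentrated bubble into a constant. The only operator to be inverted is then diagonal in spherical harmonics and independent of the number of bubbles, and one application of Schauder's theorem produces the solutions. We also obtain convergence of the whole sequence and a formula for the limit.
\end{abstract}

\maketitle

\section{Introduction}

The surface quasi-geostrophic (SQG) equation describes the transport of a temperature $\theta$ along the boundary of a rapidly rotating fluid:
\begin{equation}\label{E.SQG}
\partial_t\theta+\nabla^\perp\psi\cdot\nabla\theta=0\,,\qquad
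\psi=(-\Delta)^{-\frac12}\theta\qquad\text{in }\RR^2\times(0,T)\,.
\end{equation}
The velocity is $\nabla^\perp\psi$, and the kinetic energy is $\frac12\int|\nabla\psi|^2dx$. Much of the interest in \eqref{E.SQG} comes from its analogy with the three-dimensional Euler equations \cite{CMT94}.

Smooth rotating and traveling solutions were found in \cite{CCGS20,GS19,ADdPMW21}. As for steady states, every smooth decaying radial function is one, and \cite{GSPSY21} gives conditions under which a steady state has to be radial. The first smooth nonradial examples of finite energy are due to Castro, Fern\'andez and Garc\'ia \cite{CFG26}. The purpose of this paper is to give a simpler proof of their result \cite[Theorem 1.1]{CFG26}, in the following slightly sharper form.

\begin{theorem}\label{T.SQG}
For every large integer $k$, equation \eqref{E.SQG} has a smooth nonradial stationary solution $\theta_k$ of finite kinetic energy. Infinitely many of the $\theta_k$ are distinct, and
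\begin{equation}\label{E.limit}
\log k\,\big(\theta_k+U^3\big)\rightharpoonup\frac{\pi}{\sqrt2}\,\sigma_{\partial\mathbb D}+R
\quad\text{in }\mathcal D'(\RR^2)\,,\quad\text{as }k\to\infty\,.
\end{equation}
In this formula:
\begin{itemize}
\item $U(x):=(1+|x|^2)^{-\frac12}$;
\item $\sigma_{\partial\mathbb D}$ is arc length on the unit circle;
\item $R$ belongs to $\dot H^s\cap L^p$ whenever $0<s<\frac12$ and $1\leq p<\infty$.
\end{itemize}
\end{theorem}

In \cite{CFG26} the limit \eqref{E.limit} is stated along a subsequence. Here no subsequence is needed, and $R$ is given by a Legendre series, see \eqref{E.V} and \eqref{E.R}.

If $\theta$ is a function of $\psi$, then $\nabla^\perp\psi\cdot\nabla\theta=0$. Following \cite{CFG26}, we take $\theta=\psi^3$, which leads to the half-Yamabe equation
\begin{equation}\label{E.Yamabe}
(-\Delta)^{\frac12}\psi=\psi^3\quad\text{in }\RR^2\,.
\end{equation}
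It is solved by the bubbles $U_{\delta,\xi}(x):=\delta^{-\frac12}U((x-\xi)/\delta)$, with $\delta>0$ and $\xi\in\RR^2$. The stream functions in Theorem \ref{T.SQG} are close to a signed sum of $k+1$ bubbles. Their existence is the second main result of that paper \cite[Theorem 1.2]{CFG26}, and we reprove it as well.

\begin{theorem}\label{T.Yamabe}
For every large integer $k$, equation \eqref{E.Yamabe} has a solution
$$
\psi_k=\sum_{j=0}^{k-1}U_{\delta_k,\xi_j^k}-U+\phi_k\in\Hud\,,
$$
where, as $k\to\infty$,
$$
\xi_j^k=\sqrt{1-\delta_k^2}\,\Big(\cos\frac{2\pi j}{k},\,\sin\frac{2\pi j}{k}\Big)\,,\qquad
\delta_k=\frac{\pi^2+o(1)}{2(k\log k)^2}\,,\qquad
\|\phi_k\|_{\Hud}=O\Big(\frac1{\log k}\Big)\,.
$$
\end{theorem}

Solutions of this shape were discovered by del Pino, Musso, Pacard and Pistoia \cite{dPMPP11} for the classical Yamabe equation. The use of $k$ as the large parameter goes back to Wei and Yan \cite{WY10}. Garrido and Musso \cite{GM16} carried the inner-outer gluing scheme of \cite{dPMPP11} over to $(-\Delta)^s$ with $\frac12<s<1$, in dimension at least three.

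For \eqref{E.Yamabe}, the proof in \cite{CFG26} is a Lyapunov--Schmidt reduction in $\Hud$ modeled on \cite{PV19}. Its core is an estimate, uniform in $k$, for the linearization at the sum of all the bubbles. That estimate is obtained from a blow-up argument at two scales, which uses the harmonic extension and a capacitary Sobolev inequality for $k$-fold symmetric functions. An expansion of the reduced energy then determines $\delta_k$. We keep the configuration, the symmetries and the concentration rate of \cite{CFG26}, but our proof needs none of these steps.

\subsection{Strategy of the proofs}
Stereographic projection turns \eqref{E.Yamabe} into $u=K(u^3)$, where $K$ is the single layer potential of the unit sphere. The bubble $U$ becomes the constant $1$, and the linearization there is $I-3K$, which is diagonal in spherical harmonics. This is classical, see \cite{L83,DdPS13}.

We split the equation into an inner equation for one concentrated bubble and an outer equation for the background $-1$. The idea of such a splitting comes from \cite{dPMPP11}. Since we work with the integral equation, we only have to split the source $u^3$, and no commutators with cutoff functions appear. The main point is that a M\"obius involution of the sphere sends the concentrated bubble to the constant $1$. After this change of variables, the two equations read
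$$
(I-3K)\chi=Kf\,,\qquad(I-3K)\eta=Kg\,,
$$
where $\chi$ is the relative correction of the bubble and $\eta$ is the correction of the background. The operator on the left does not depend on $k$, and both unknowns can be measured in the unweighted supremum norm.

By symmetry, only one solvability condition remains. To leading order it says that, at the center of one bubble, the other $k-1$ bubbles cancel the background, and this fixes $\delta_k$. We solve for $\chi$, $\eta$ and the concentration parameter simultaneously by Schauder's theorem, as is customary in parabolic gluing (see for instance \cite{SWZ21}).

\subsection{Organization of the paper}
Section \ref{S.prelim} sets up the problem on the sphere and contains the estimates on bubbles. Theorem \ref{T.Yamabe} is proved in Section \ref{S.Yamabe}, and Theorem \ref{T.SQG} in Section \ref{S.SQG}.

\subsection{Notation}
Points of the unit sphere $\Sp\subset\RR^3$ are written $\om=(\om_1,\om_2,\om_3)$, and distances are Euclidean. The area measure $\mu$ is normalized by $\mu(\Sp)=1$, so each coordinate $\om_i$ is uniformly distributed in $[-1,1]$. We write $\|\cdot\|_p$ for the norm of $L^p(\Sp,\mu)$, and we fix the exponent
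$$
q:=9/4\,.
$$
The integer $k$ is always large. Constants implied by $\ls$ and $O(\cdot)$ do not depend on $k$ or on the unknowns $\chi,\eta,t$ introduced below. In the plane, $(-\Delta)^{-\frac12}$ is convolution with $(2\pi|x|)^{-1}$, and $\|\phi\|_{\dot H^s}=\|(-\Delta)^{\frac s2}\phi\|_{L^2}$. The Sobolev embedding $\Hud\subset L^4$ will be used in its dual form
\begin{equation}\label{E.Sobolev}
\|(-\Delta)^{-\frac12}F\|_{\Hud}\ls\|F\|_{L^{4/3}(\RR^2)}\,.
\end{equation}

\section{Preliminary identities and integral estimates}\label{S.prelim}

For a function $F$ on $\Sp$, set
$$
KF(\om):=\int_{\Sp}\frac{F(\om')}{|\om-\om'|}\,d\mu(\om')\,.
$$
The operator $K$ is symmetric and commutes with the orthogonal group. By Laplace's classical expansion of the Newtonian kernel,
\begin{equation}\label{E.spectrum}
KY=\frac{Y}{2\ell+1}\quad\text{for every spherical harmonic $Y$ of degree $\ell$.}
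\end{equation}
In particular, $K1=1$ and $K\om_1=\om_1/3$.

The inverse stereographic projection $\Pi(x):=(2x,|x|^2-1)/(1+|x|^2)$ satisfies $|\Pi(x)-\Pi(y)|=2U(x)U(y)|x-y|$, and it pulls $\mu$ back to $\pi^{-1}U^4dx$. A change of variables therefore gives
\begin{equation}\label{E.stereo}
(-\Delta)^{-\frac12}\big(U^3\,(F\circ\Pi)\big)=U\,\big((KF)\circ\Pi\big)\,.
\end{equation}
By \eqref{E.stereo} and \eqref{E.Sobolev}, $\psi=U\,(u\circ\Pi)$ is an $\Hud$ solution of \eqref{E.Yamabe} whenever $u\in C(\Sp)$ solves
\begin{equation}\label{E.sphere}
u=K(u^3)\,.
\end{equation}

Let $Q$ be the rotation by $2\pi/k$ about the third axis. Put $e_0:=(1,0,0)$ and $e_j:=Q^je_0$, with indices taken modulo $k$. For $t\in[\frac12,\frac32]$ we define
$$
\ep:=\frac{\pi t}{k\log k}\,,\qquad r:=\sqrt{1-\ep^2}\,,\qquad a_j:=re_j\,,\qquad
B_j(\om):=\frac{\ep}{|\om-a_j|}\,.
$$
Since $|a_j-e_j|=1-r\leq|\om-a_j|$ for $\om\in\Sp$, we have
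\begin{equation}\label{E.distance}
|\om-e_j|\leq2|\om-a_j|\,,\qquad\text{and also}\qquad\tfrac12\ep^2\leq1-r\leq\ep^2\,.
\end{equation}
The $B_j$ are the bubbles of Theorem \ref{T.Yamabe}, seen on the sphere. Indeed, let
\begin{equation}\label{E.delta}
\delta:=\frac{1-r^2}{1+r^2}=\frac{\ep^2}{2-\ep^2}\,,\qquad
(\xi_j,0):=\frac{2r}{1+r^2}\,e_j=\sqrt{1-\delta^2}\,e_j\,.
\end{equation}
Expanding the square gives $(1+|x|^2)|\Pi(x)-a_j|^2=(1+r^2)(\delta^2+|x-\xi_j|^2)$, that is,
\begin{equation}\label{E.bubbles}
U\,(B_j\circ\Pi)=U_{\delta,\xi_j}\,.
\end{equation}

We single out one bubble, the sum of the others, and the sector around the first:
$$
B:=B_0\,,\qquad H:=\sum_{j\neq0}B_j\,,\qquad
\Om:=\{\om\in\Sp:|\om-e_0|\leq|\om-e_j|\text{ for all }j\}\,.
$$
The sets $Q^j\Om$ cover $\Sp$ and overlap only along meridians. Finally, for $\om\in\Sp$, let $M\om$ be the other endpoint of the chord from $\om$ through $a_0$. The map $M$ is an involution of $\Sp$, and it commutes with the reflections in $\om_2$ and in $\om_3$. The next lemma is the conformal invariance of $K$ under $M$.

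\begin{lemma}\label{L.Mobius}
We have $B\circ M=1/B$ and, for every bounded measurable $F$,
\begin{equation}\label{E.Mobius}
B\,\big((KF)\circ M\big)=K\big(B^3\,(F\circ M)\big)\,.
\end{equation}
In particular, $B_j=K(B_j^3)$.
\end{lemma}

\begin{proof}
By the intersecting chords theorem, $|M\om-a_0|\,|\om-a_0|=1-r^2=\ep^2$, which is the first claim. Thus $M\om=a_0-\ep^2(\om-a_0)/|\om-a_0|^2$ is an inversion followed by a point reflection. The distance formula for inversions gives
$$
|M\om-M\om'|=B(\om)B(\om')\,|\om-\om'|\,.
$$
So the Jacobian of $M$ on $\Sp$ is $B^4$, and
$$
KF(M\om)=\int_{\Sp}\frac{F(M\om')B(\om')^4}{|M\om-M\om'|}\,d\mu(\om')
=\frac1{B(\om)}\int_{\Sp}\frac{F(M\om')B(\om')^3}{|\om-\om'|}\,d\mu(\om')\,.
$$
For the last claim, take $F=1$ and rotate.
\end{proof}

\begin{lemma}\label{L.bubbles}
Let $\lambda(\om):=1+\log(1/|\om_3|)$. The following hold uniformly in $t\in[\frac12,\frac32]$.
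\begin{enumerate}
\item[(i)] $\int B^3d\mu=\ep$, and $\int B^\gamma d\mu\ls\ep^{4-\gamma}$ for each fixed $\gamma>2$.
\item[(ii)] $H\ls\min\{1,\lambda/\log k\}$ in $\Om$.
\item[(iii)] For each fixed $\om\neq e_0$, we have $M\om\in\Om$ for large $k$, and $H(M\om)=t+o(1)$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the variable $\rho=|\om-a_0|=(1+r^2-2r\om_1)^{\frac12}$,
$$
\int_{\Sp}B^\gamma d\mu=\frac{\ep^\gamma}{2r}\int_{1-r}^{1+r}\rho^{1-\gamma}\,d\rho\,.
$$
This equals $\ep$ for $\gamma=3$, and it is $O(\ep^{4-\gamma})$ by \eqref{E.distance}.

(ii) Let $\om\in\Om$ and $1\leq|j|\leq k/2$. By the definition of $\Om$ and \eqref{E.distance},
$$
\frac{4|j|}{k}\leq2\sin\frac{\pi|j|}{k}=|e_0-e_j|\leq2|\om-e_j|\leq4|\om-a_j|\,.
$$
Also $|\om-a_j|\geq|\om_3|$. Hence
$$
H(\om)\leq2\ep\sum_{j=1}^{k}\frac{1}{\max\{j/k,|\om_3|\}}\,.
$$
The sum is at most $\sum_{j=1}^k k/j\ls k\log k$. It is also at most $k\int_0^1\max\{s,|\om_3|\}^{-1}ds=k\lambda(\om)$.

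(iii) By \eqref{E.distance}, $|M\om-e_0|\leq\ep^2/|\om-a_0|+\ep^2=o(1/k)$, whereas $|e_0-e_j|\geq4/k$ for $j\neq0$. So $M\om\in\Om$ for large $k$, and $|M\om-a_j|=(1+o(1))|e_0-e_j|$ uniformly in $j\neq0$. Since $1/\sin s=1/s+O(1)$ on $(0,\frac\pi2]$,
$$
\sum_{j\neq0}\frac1{|e_0-e_j|}=\sum_{1\leq j<k/2}\frac{k}{\pi j}+O(k)=\frac{k\log k}{\pi}+O(k)\,.
$$
Multiplying by $\ep$ gives the claim.
\end{proof}

We record the norms that will be needed. Put $[F]_p:=k^{1/p}\|F\|_{L^p(\Om)}$, so that $[F]_p=\|F\|_p$ if $F$ is $Q$-invariant. The function $\lambda$ lies in $L^p(\Sp)$ for every $p<\infty$. Hence part (ii), and part (i) with $\gamma=\frac94,\frac92,\frac83,4$, give
\begin{gather}
\|B\|_q\ls k^{-\frac79}\,,\qquad[B]_q\ls k^{-\frac13}\,,\qquad
[B^2]_q\ls k^{\frac49}\ep^{-\frac29}\ls k^{\frac23}\log k\,,\qquad[H]_q\ls\frac1{\log k}\,,\label{E.normsq}\\
[B^2]_{4/3}\ls k^{-\frac14}\,,\qquad[B^3]_{4/3}\ls k^{\frac34}\,,\qquad
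[H^2]_{4/3}\ls\frac1{(\log k)^2}\,.\label{E.norms43}
\end{gather}

\section{The half-Yamabe equation. Proof of Theorem \ref{T.Yamabe}}\label{S.Yamabe}

Call a function on $\Sp$ \emph{even} if it is even in $\om_2$ and in $\om_3$, and \emph{symmetric} if it is even and $Q$-invariant. Let $\cX_k$ be the closed convex set of all $(\chi,\eta,t)\in C(\Sp)\times C(\Sp)\times\RR$ such that
$$
\chi\text{ is even},\qquad\eta\text{ is symmetric},\qquad
\|\chi\|_\infty\leq k^{-\frac34}\,,\qquad\|\eta\|_\infty\leq(\log k)^{-\frac12}\,,\qquad|t-1|\leq\tfrac12\,.
$$
Recall that $\ep$, $B_j$ and $M$ depend on $t$. For $(\chi,\eta,t)\in\cX_k$, our candidate for a solution of \eqref{E.sphere} is the symmetric function
\begin{equation}\label{E.ansatz}
u:=\sum_jw_j-1+\eta\,,\qquad\text{where}\quad w:=B\,(1+\chi\circ M)\,,\quad w_j:=w\circ Q^{-j}\,.
\end{equation}
To isolate the bubble at $e_0$, we write
$$
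u=w+h\,,\qquad h:=z-1\,,\qquad z:=\eta+\sum_{j\neq0}w_j\,.
$$
The functions $w$, $h$ and $z$ are even. From the definitions and Lemma \ref{L.bubbles}(ii),
\begin{equation}\label{E.basic}
|w_j-B_j|\leq\|\chi\|_\infty B_j\quad\text{and}\quad|z-\eta|\leq2H\quad\text{in }\Sp\,,
\qquad H+|z|+|h|\ls1\quad\text{in }\Om\,.
\end{equation}

The source of the inner equation is the even function
\begin{equation}\label{E.f}
f:=3\chi^2+\chi^3+3B\,\big((\one_\Om h)\circ M\big)\,.
\end{equation}
The source of the outer equation is the symmetric function $g$ determined almost everywhere by
\begin{equation}\label{E.g}
g:=u^3+1-3\eta-\sum_jw_j^3-3B^2h\qquad\text{in }\Om\,.
\end{equation}

\begin{lemma}\label{L.system}
The function $u$ solves \eqref{E.sphere} provided that
\begin{equation}\label{E.system}
\chi=K(3\chi+f)\qquad\text{and}\qquad\eta=K(3\eta+g)\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $K1=1$, the first equation says that
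$$
1+\chi=K\Big((1+\chi)^3+3B\,\big((\one_\Om h)\circ M\big)\Big)\,.
$$
Compose with $M$ and multiply by $B$. By Lemma \ref{L.Mobius}, the result is $w=K(w^3+3B^2\one_\Om h)$. Adding the $k$ rotations of this identity to the second equation, and subtracting $1=K1$, we find
$$
u=K\Big(\sum_jw_j^3+\sum_j(3B^2\one_\Om h)\circ Q^{-j}-1+3\eta+g\Big)\,.
$$
The argument of $K$ is $Q$-invariant, and by \eqref{E.g} it equals $u^3$ almost everywhere in $\Om$. So it equals $u^3$ almost everywhere in $\Sp$.
\end{proof}

\subsection{Linear theory}
By \eqref{E.spectrum}, the kernel of $I-3K$ is spanned by $\om_1,\om_2,\om_3$. Let $\cP$ be the $L^2$-orthogonal projection onto it. The following lemma involves neither $k$ nor $t$.

\begin{lemma}\label{L.linear}
There is a compact linear operator $L:L^q(\Sp)\to C(\Sp)$, commuting with the orthogonal group, such that $\zeta=LF$ solves $\zeta=K(3\zeta+F)$ whenever $\cP F=0$.
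\end{lemma}

\begin{proof}
The exponent dual to $q$ is $\frac95<2$, so $\om\mapsto|\om-\cdot|^{-1}$ is a continuous map from $\Sp$ to $L^{9/5}(\Sp)$. By H\"older's inequality and the Arzel\`a--Ascoli theorem, $K:L^q(\Sp)\to C(\Sp)$ is compact. Hence $A:=I-3K+\cP$ is a compact perturbation of the identity on $C(\Sp)$. It multiplies harmonics of degree $\ell\neq1$ by $\frac{2\ell-2}{2\ell+1}$, and those of degree one by $1$. So $A$ is injective, and by the Fredholm alternative it has a bounded inverse. Set $L:=A^{-1}K$. If $\cP F=0$ and $A\zeta=KF$, then $\cP\zeta=\cP A\zeta=\frac13\cP F=0$, and therefore $(I-3K)\zeta=KF$.
\end{proof}

Symmetric functions are orthogonal to $\om_1,\om_2,\om_3$, so $\cP g=0$. Even functions are orthogonal to $\om_2$ and $\om_3$, so $\cP f=0$ if and only if the number
$$
\Lambda:=\frac1\ep\int_{\Sp}\om_1f\,d\mu
$$
vanishes. Consequently, \eqref{E.system} holds at every fixed point of the map
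\begin{equation}\label{E.T}
T(\chi,\eta,t):=(Lf,\,Lg,\,t-\Lambda)\,.
\end{equation}

\subsection{Nonlinear theory}
We need one estimate for each component of $T$.

\begin{lemma}\label{L.estimates}
Uniformly on $\cX_k$, as $k\to\infty$,
$$
\|f\|_q\ls k^{-\frac79}\,,\qquad\|g\|_q\ls\frac1{\log k}\,,\qquad\Lambda=t-1+o(1)\,.
$$
\end{lemma}

\begin{proof}
By \eqref{E.basic}, $|f|\ls k^{-\frac32}+B$. So the first estimate follows from \eqref{E.normsq}.

For the second, insert $u=w+h$ and $h^3+1=3z-3z^2+z^3$ into \eqref{E.g}. In $\Om$ this gives
$$
g=3(w^2-B^2)h+3wh^2+3(z-\eta)-3z^2+z^3-\sum_{j\neq0}w_j^3\,.
$$
By \eqref{E.basic}, in $\Om$ we have $z^2+|z|^3\ls\eta^2+H$ and $0\leq\sum_{j\neq0}w_j^3\leq8H^3\ls H$. Therefore
$$
|g|\ls k^{-\frac34}B^2+B+H+\eta^2\qquad\text{in }\Om\,.
$$
Now \eqref{E.normsq} yields $\|g\|_q=[g]_q\ls k^{-\frac1{12}}\log k+k^{-\frac13}+(\log k)^{-1}\ls(\log k)^{-1}$.

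It suffices to prove the third estimate along an arbitrary sequence of points $(\chi,\eta,t)\in\cX_k$ with $k\to\infty$. Since $\ep^{-1}\|\chi\|_\infty^2\ls k^{-\frac12}\log k$,
$$
\Lambda=3\int_{\Sp}\frac{\om_1\,(\one_\Om h)(M\om)}{|\om-a_0|}\,d\mu(\om)+o(1)\,.
$$
By \eqref{E.distance} and \eqref{E.basic}, the integrand is dominated by a multiple of the integrable function $|\om-e_0|^{-1}$. For fixed $\om\neq e_0$, Lemma \ref{L.bubbles}(iii) and \eqref{E.basic} give
$$
(\one_\Om h)(M\om)=H(M\om)-1+o(1)=t-1+o(1)\,.
$$
Since $a_0\to e_0$, dominated convergence shows that
$$
\Lambda=3(t-1)\int_{\Sp}\frac{\om_1}{|\om-e_0|}\,d\mu(\om)+o(1)\,.
$$
The last integral is $(K\om_1)(e_0)=\frac13$.
\end{proof}

\begin{proposition}\label{P.fixed}
For every large $k$ there is $(\chi,\eta,t)\in\cX_k$ such that the function $u$ in \eqref{E.ansatz} solves \eqref{E.sphere}, and
\begin{equation}\label{E.size}
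\|\chi\|_\infty\ls k^{-\frac79}\,,\qquad\|\eta\|_\infty\ls\frac1{\log k}\,,\qquad t=1+o(1)\,.
\end{equation}
\end{proposition}

\begin{proof}
Schauder's theorem \cite[Corollary 11.2]{GT} states that a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact. We apply it to $T$ on $\cX_k$.

By Lemmas \ref{L.linear} and \ref{L.estimates}, $Lf$ is even, $Lg$ is symmetric, and every point of $T(\cX_k)$ satisfies \eqref{E.size}. Since $\frac79>\frac34$, it follows that $T(\cX_k)\subset\cX_k$ for large $k$. The image is relatively compact because $L$ is compact.

For continuity, fix $k$ and let $(\chi_n,\eta_n,t_n)\to(\chi,\eta,t)$ in $\cX_k$. Both $B$ and $M$ are jointly continuous in $(t,\om)$, so the corresponding functions $w$, $h$, $h\circ M$ and $g$ converge uniformly. The factors $\one_\Om\circ M$ converge pointwise off $M(\partial\Om)$, where $M$ is the limiting map, and this is a null set. By dominated convergence, the functions $f$ converge in $L^q$. Thus $T$ is continuous and has a fixed point, to which Lemma \ref{L.system} applies.
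\end{proof}

\subsection{Proof of Theorem \ref{T.Yamabe}}
From now on, $(\chi,\eta,t)$ and $u$ are those of Proposition \ref{P.fixed}, and we set
$$
v:=u+1=w+z\,,\qquad\psi_k:=U\,(u\circ\Pi)\,.
$$
The following expansion gives both the bound on $\phi_k$ and, in Section \ref{S.SQG}, the limit \eqref{E.limit}.

\begin{lemma}\label{L.expansion}
We have
$$
u^3+1=\sum_jB_j^3+3v+E\,,\qquad\text{with}\quad
\|v\|_q\ls\frac1{\log k}\quad\text{and}\quad\|E\|_{4/3}\ls\frac1{(\log k)^2}\,.
$$
\end{lemma}

\begin{proof}
By \eqref{E.basic} and \eqref{E.size},
\begin{equation}\label{E.v}
|v|\ls B+H+(\log k)^{-1}\,,
\end{equation}
so the bound on $\|v\|_q=[v]_q$ follows from \eqref{E.normsq}. Since $u^3+1=v^3-3v^2+3v$, the remainder is the symmetric function
$$
E=v^3-3v^2-\sum_jB_j^3=(w^3-B^3)+(3w^2+3wz+z^2)z-3(w+z)^2-\sum_{j\neq0}B_j^3\,.
$$
Using \eqref{E.basic} and \eqref{E.size} again, we get
$$
|E|\ls k^{-\frac79}B^3+B^2+H^2+(\log k)^{-2}\qquad\text{in }\Om\,.
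$$
By \eqref{E.norms43}, $\|E\|_{4/3}=[E]_{4/3}\ls k^{-\frac1{36}}+k^{-\frac14}+(\log k)^{-2}\ls(\log k)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Yamabe}]
Since $u\in C(\Sp)$ solves \eqref{E.sphere}, the function $\psi_k$ belongs to $\Hud$ and solves \eqref{E.Yamabe}. Applying $K$ to the expansion in Lemma \ref{L.expansion} gives $u=\sum_jB_j-1+K(3v+E)$. By \eqref{E.bubbles} and \eqref{E.stereo}, this means that
$$
\psi_k=\sum_jU_{\delta,\xi_j}-U+\phi_k\,,\qquad
\phi_k=(-\Delta)^{-\frac12}\Big(U^3\,\big((3v+E)\circ\Pi\big)\Big)\,.
$$
Since $t\to1$, the parameters in \eqref{E.delta} have the stated form. Finally, \eqref{E.Sobolev} and Lemma \ref{L.expansion} give
\[
\|\phi_k\|_{\Hud}\ls\big\|U^3\,\big((3v+E)\circ\Pi\big)\big\|_{L^{4/3}(\RR^2)}
=\pi^{\frac34}\|3v+E\|_{4/3}\ls\frac1{\log k}\,.\qedhere
\]
\end{proof}

\section{Stationary solutions to the SQG equation. Proof of Theorem \ref{T.SQG}}\label{S.SQG}

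We first check the qualitative properties of $\psi_k$, and then compute the limit \eqref{E.limit}.

\subsection{Smoothness and absence of radial symmetry}

\begin{proposition}\label{P.properties}
For large $k$, the function $\psi_k$ is smooth, satisfies $\nabla\psi_k\in L^2(\RR^2)$, and is not radial about any point. Moreover, $\psi_k(1,0)\to\infty$ as $k\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{E.spectrum}, $K$ maps $H^m(\Sp)$ to $H^{m+1}(\Sp)$ for every integer $m\geq0$. The space $H^m\cap L^\infty$ is an algebra and $u=K(u^3)$ is bounded, so by induction $u\in H^m(\Sp)$ for all $m$. Hence $u$ and $\psi_k$ are smooth. Since $|\nabla U|+|\nabla\Pi|\ls U^2$, there is a constant $C_k$ with $|\nabla\psi_k|\leq C_kU^2\in L^2(\RR^2)$.

On the unit circle, $\psi_k(x)=u(x,0)/\sqrt2$. By \eqref{E.distance} and \eqref{E.basic},
$$
u(e_0)\geq\tfrac12B(e_0)-O(1)\geq\frac1{2\ep}-O(1)\to\infty\,.
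$$
On the other hand, at the point $(\cos\frac\pi k,\sin\frac\pi k,0)\in\Om$ we have $B=B_1\leq H\ls1$, so $|u|\ls1$ there. Thus $\psi_k$ is not radial about the origin. If it were radial about another point, then by $k$-fold symmetry it would be radial about two distinct points. Composing the two point reflections, we would find that $\psi_k$ is invariant under a nontrivial translation. This is impossible, because $\psi_k\not\equiv0$ and $\psi_k$ tends to zero at infinity.
\end{proof}

\subsection{Proof of Theorem \ref{T.SQG}}

\begin{proof}
Set $\theta_k:=\psi_k^3$. Then $\psi_k=(-\Delta)^{-\frac12}\theta_k$ and $\nabla^\perp\psi_k\cdot\nabla\theta_k=0$. By Proposition \ref{P.properties}, $\theta_k$ is a smooth nonradial stationary solution of \eqref{E.SQG} with finite kinetic energy. Infinitely many of these solutions are distinct, since $\theta_k(1,0)\to\infty$. We prove the remaining claims in three steps.

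\medbreak
\noindent\textbf{Step 1.} \textit{The limit on the sphere.}

Let $\nu$ be the uniform probability measure on the equator, and let $\zeta\in C(\Sp)$. By Lemma \ref{L.bubbles}(i) and \eqref{E.distance}, $\ep^{-1}B_j^3$ is a probability density bounded by $8\ep^2|\om-e_j|^{-3}$. Hence $\int\zeta B_j^3\,d\mu=\ep\,(\zeta(e_j)+o(1))$, uniformly in $j$. Since $\ep k\log k=\pi t\to\pi$, the convergence of Riemann sums gives
$$
\log k\sum_j\int\zeta B_j^3\,d\mu\to\pi\int\zeta\,d\nu\,.
$$
By Lemma \ref{L.expansion}, the sequence $(\log k)\,v$ is bounded in $L^q(\Sp)$. If $V$ is the weak limit of a subsequence, the same lemma shows that, along this subsequence,
\begin{equation}\label{E.limitSphere}
\log k\int\zeta\,(u^3+1)\,d\mu\to\pi\int\zeta\,d\nu+3\int\zeta V\,d\mu\,.
\end{equation}

Now take $\zeta=Y$, a spherical harmonic of degree $\ell$. Since $v=K(u^3+1)$, the left side of \eqref{E.limitSphere} equals $(2\ell+1)\log k\int Yv\,d\mu$. Therefore
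$$
(2\ell-2)\int YV\,d\mu=\pi\int Y\,d\nu=\pi(2\ell+1)P_\ell(0)\int Y\,P_\ell(\om_3)\,d\mu\,,
$$
where $P_\ell$ is the Legendre polynomial. The last equality holds because the average of $Y$ over rotations about the third axis is a multiple of $P_\ell(\om_3)$, and $\|P_\ell(\om_3)\|_2^2=\frac1{2\ell+1}$. Moreover, $\cP V=0$ because each $v$ is symmetric, and $P_\ell(0)=0$ for odd $\ell$. We conclude that
\begin{equation}\label{E.V}
V(\om)=\pi\sum_{\ell\geq0\text{ even}}\frac{2\ell+1}{2\ell-2}\,P_\ell(0)\,P_\ell(\om_3)\qquad\text{in }L^2(\Sp)\,.
\end{equation}
In particular, $V$ does not depend on the subsequence, and \eqref{E.limitSphere} holds for the whole sequence.

\medbreak
\noindent\textbf{Step 2.} \textit{The limit in the plane.}

Given $\varphi\in C_c^\infty(\RR^2)$, define $\zeta\in C(\Sp)$ by $\zeta\circ\Pi=\pi\varphi/U$. Then
$$
\int_{\RR^2}\varphi\,(\theta_k+U^3)\,dx=\int\zeta\,(u^3+1)\,d\mu\,.
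$$
Since $U=1/\sqrt2$ on the unit circle, we also have $\pi\int\zeta\,d\nu=\frac{\pi}{\sqrt2}\int\varphi\,d\sigma_{\partial\mathbb D}$. Thus \eqref{E.limitSphere} gives \eqref{E.limit}, with
\begin{equation}\label{E.R}
R:=3U^3\,(V\circ\Pi)\,.
\end{equation}

\medbreak
\noindent\textbf{Step 3.} \textit{Regularity of $R$.}

By \eqref{E.v}, Lemma \ref{L.bubbles}(ii) and the bound $B\leq\ep/|\om_3|$, we have $(\log k)|v|\ls\lambda+(k|\om_3|)^{-1}$ in $\Om$. Both sides are $Q$-invariant, so this holds on all of $\Sp$. Passing to the weak limit on the sets $\{|\om_3|\geq c\}$, $c>0$, gives $|V|\ls\lambda$ almost everywhere. That is,
$$
|R(x)|\ls\frac1{(1+|x|^2)^{\frac32}}\bigg(1+\log\frac{|x|^2+1}{\big||x|^2-1\big|}\bigg)\,,
$$
and so $R\in L^p(\RR^2)$ for all $1\leq p<\infty$.

For even $\ell$ we have $|P_\ell(0)|=2^{-\ell}\binom{\ell}{\ell/2}\ls(1+\ell)^{-\frac12}$. So the term of degree $\ell$ in \eqref{E.V} has $L^2$ norm $O((1+\ell)^{-1})$, and $V\in H^s(\Sp)$ for all $s<\frac12$. The map $F\mapsto U^3\,(F\circ\Pi)$ is bounded from $L^2(\Sp)$ to $L^2(\RR^2)$ and from $H^1(\Sp)$ to $H^1(\RR^2)$, because $U^3+|\nabla(U^3)|\ls U^2$ and $|\nabla\Pi|\ls1$. By interpolation, it is bounded from $H^s(\Sp)$ to $H^s(\RR^2)$ for $0<s<1$. Hence $R\in H^s(\RR^2)\subset\dot H^s$ for all $0<s<\frac12$.
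\end{proof}

\end{document}
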